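# Lower limits on the masses of three-diquark dibaryons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive two mass inequalities for dibaryons made of three spin-zero, colour-antitriplet diquarks of arbitrary size. The first holds for any confining pair potentials and bounds the dibaryon by meson masses. It gives $M(H)\geq 2390$, $M(H_c)\geq 3560$ and $M(H_b)\geq 6850$ MeV, in place of the earlier estimates 2320, 3460 and 6730 MeV. It also puts every dibaryon of three different diquarks with at most one heavy quark above a two-baryon threshold, including those previously predicted to be stable. The second inequality compares the dibaryon with thresholds computed in the same model. For every Coulomb-plus-linear potential, and however strongly the light diquarks are bound, it excludes binding of $[ud][us][dQ]$ in the heavy-quark limit.

&nbsp;

Half a century after Jaffe [1] proposed the $H$ dibaryon, with quark content $uuddss$, no stable companion of the deuteron has been found. Lattice calculations at unphysically large quark masses find a bound $H$ [2]. Much less is known about the $H_c$ and $H_b$, with contents $uuddsc$ and $uuddsb$.

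Lichtenberg, Roncaglia and Predazzi [3] described these states as three pointlike diquarks. Combining the diquarks two at a time, with interpolated interaction energies, they estimated lower limits of 2320, 3460 and 6730 MeV. The last value left room for a stable $H_b$. Lee and Yasui [4] later compared colour-magnetic energies in the same configuration and predicted a family of stable dibaryons, the best heavy candidate being $[ud][us][uc]$.

Several six-quark calculations with particular Hamiltonians have found no binding for related heavy states [5]. Such calculations give upper limits on the mass, so they cannot exclude a bound state. Here we obtain lower limits that treat the motion of all six quarks exactly.

We keep the colour and spin state of Refs. [3,4]. The diquarks $A=(12)$, $B=(34)$ and $C=(56)$ are spin-zero antitriplets, coupled to a colour singlet. As in those papers, we omit sextet diquarks and antisymmetrization between different diquarks. We do not assume that the diquarks are small.

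The quarks are nonrelativistic, with the pair interaction
$$-\tfrac32\,F_i\cdot F_j\,[\,v(r_{ij})+\sigma_i\cdot\sigma_j\,w_{ij}(r_{ij})\,].$$
The colour factor is 2 in a meson and 1 in a diquark or baryon. Between two of our diquarks its total is 1, shared equally by four quark pairs, and the spin term averages to zero. The dibaryon mass $M$ is therefore the bottom of the spectrum of
$${\cal H}=\sum_i\Big(m_i+\frac{p_i^2}{2m_i}\Big)+\sum_{\rm in}(v-3w_{ij})+\frac14\sum_{\rm out}v .\tag{1}$$
Here "in" denotes the three pairs inside diquarks, and "out" denotes the other twelve.

Our method is to split (1) into Hamiltonians of ordinary hadrons. This idea is due to Hall and Post [6], and was developed for baryons by Basdevant, Martin, Richard and Wu [7].

A combination $\pi=\sum_l\beta_lp_l$ is conjugate to $r_i-r_j$ if $\beta_i-\beta_j=1$. A linear change of coordinates then shows that $c\pi^2+V(r_{ij})$ has the spectrum of the two-body operator $cp^2+V(r)$. The task is to give each pair as much kinetic energy as possible.

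Put $k_i=p_i/\sqrt{m_i}$, and let $i'$ be the diquark partner of $i$. Define
$$\ell_{ij}=\tfrac12(k_i-k_j)\quad({\rm in}),\qquad \ell_{ij}=\tfrac12(k_i-k_j)+\tfrac16(k_{i'}-k_{j'})\quad({\rm out}).$$
Then, for arbitrary masses,
$$\sum_ik_i^2=\frac53\sum_{\rm in}\ell_{ij}^2+\frac38\sum_{\rm out}\ell_{ij}^2+\frac16\Big(\sum_ik_i\Big)^2 .\tag{2}$$
By symmetry, only three coefficients on the right need checking. That of $k_1^2$ is $\frac5{12}+\frac5{12}+\frac16=1$. That of $k_1\cdot k_2$ is $-\frac56+\frac12+\frac13=0$. That of $k_1\cdot k_3$ is $-\frac13+\frac13=0$.

Each $\ell_{ij}$ equals $\frac12(m_i^{-1/2}+m_j^{-1/2})\,\pi_{ij}$, with $\pi_{ij}$ conjugate to $r_i-r_j$. In terms of the reduced mass $\mu_{ij}$,
$$\ell_{ij}^2=\kappa_{ij}\frac{\pi_{ij}^2}{2\mu_{ij}},\qquad \kappa_{ij}=\frac12+\frac{\sqrt{m_im_j}}{m_i+m_j}.$$
Dropping the last term of (2), we obtain
$$\begin{aligned}{\cal H}\geq{}&\frac12\sum_{\rm in}\Big[m_i+m_j+\frac{5\kappa_{ij}}3\,\frac{\pi_{ij}^2}{2\mu_{ij}}+2(v-3w_{ij})\Big]\\&+\frac18\sum_{\rm out}\Big[m_i+m_j+\frac{3\kappa_{ij}}2\,\frac{\pi_{ij}^2}{2\mu_{ij}}+2v\Big].\end{aligned}\tag{3}$$
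Each bracket is a meson Hamiltonian whose kinetic energy is multiplied by a factor $\lambda$. All these factors exceed 1 if no quark mass ratio exceeds 33.

The effect of $\lambda$ can be bounded by orbital excitation energies, as was done for baryons in Ref. [7]. Let $E_l(\lambda)$ be the lowest level with angular momentum $l$. Let $u(r)$ be its reduced radial function and $T_l$ its kinetic energy.

Using $ru(r)$ as a trial function for angular momentum $l+1$ gives
$$E_{l+1}-E_l\leq\frac{\lambda(2l+3)}{2\mu\langle r^2\rangle}.$$
The uncertainty relation $\langle p^2\rangle\langle r^2\rangle\geq(l+\frac32)^2$ turns this into an inequality of the Bertlmann–Martin type [8]:
$$\lambda\frac{dE_l}{d\lambda}=T_l\geq\frac{2l+3}{4}\,(E_{l+1}-E_l).\tag{4}$$

Let $S$, $P$ and $D$ be the levels $E_0$, $E_1$ and $E_2$ at $\lambda=1$. For $\lambda\geq1$ we have $E_2\geq D$. Integrating (4) for $l=1$ then gives $E_1\geq D-(D-P)\lambda^{-5/4}$. Inserting this in (4) for $l=0$ and integrating again, we find
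$$E_0(\lambda)\geq\lambda^{-3/4}S+\tfrac32\big(\lambda^{-3/4}-\lambda^{-5/4}\big)P+\big(1-\tfrac52\lambda^{-3/4}+\tfrac32\lambda^{-5/4}\big)D .\tag{5}$$
The three coefficients are nonnegative, so the levels may be replaced by lower limits.

Let $I_{ij}$ be the right side of (5) for spin-singlet mesons at $\lambda=5\kappa_{ij}/3$. Let $X_{ij}$ be its value for spin-averaged mesons at $\lambda=3\kappa_{ij}/2$. Spin averages may be used because the potential $2v$ is one quarter of the singlet potential plus three quarters of the triplet potential. By the variational principle, its lowest level for each $l$ is at least the corresponding average.

This proves our first inequality,
$$M\geq\frac12\sum_{\rm in}I_{ij}+\frac18\sum_{\rm out}X_{ij}.\tag{6}$$
The shapes of the potentials have not entered, and the spin force has not been treated as a perturbation.

Inequality (6) also holds if a linear term $br$ in $v$ is replaced by a connected string of tension $2b$ joining the three diquarks. Walking around such a tree shows that twice its length is at least the perimeter of the hexagon 123456. The same is true of all eight hexagons obtained by interchanges within diquarks. Their average perimeter is $\sum_{\rm in}r_{ij}+\frac14\sum_{\rm out}r_{ij}$, so the string energy is at least the pairwise energy.

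To evaluate (6) we take the quark masses of Ref. [9]: $m_q=300$, $m_s=475$, $m_c=1640$ and $m_b=4985$ MeV, where $q$ is $u$ or $d$. They enter only through $\kappa_{ij}$. The meson inputs [10] and the results are as follows, in MeV.

| Pair | $\kappa$ | $S$, singlet | $S$, average | $P$ | $D$ | $I$ | $X$ |
|---|---|---|---|---|---|---|---|
| $qq$ | 1 | 138 | 616 | 1229 | 1670 | 524 | 803 |
| $qs$ | 0.987 | 495 | 794 | 1253 (1378) | 1773 | 775 | 965 |
| $ss$ | 1 | – | 901 | 1409 | 1840 | – | 1060 |
| $qc$ | 0.862 | 1867 | 1973 | 2412 | 2740 | 2012 | 2058 |
| $sc$ | 0.917 | 1968 | 2076 | 2459 | – | 2102 | 2158 |
| $qb$ | 0.731 | 5279 | 5313 | 5650 | – | 5330 | 5336 |
| $sb$ | 0.782 | 5367 | 5403 | 5750 | – | 5436 | 5442 |

Where an assignment is uncertain we have chosen a low value. The $P$ entries are the $b_1(1235)$, $K_1(1270)$, $h_1(1415)$, $D_1(2430)$ and $D_{s1}(2460)$. The $D$ entries are the $\pi_2(1670)$, $K_2(1770)$, $\eta_2(1870)$ and $D_2(2740)$. We use these for both $I$ and $X$, except that $X_{qs}$ uses the multiplet average shown in parentheses.

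The $\eta$ stands in for the $s\bar s$ pseudoscalar. The bottom $P$ levels are set about 80 MeV below the observed $B_1$ and $B_{s1}$, to allow for their unobserved partners. Where no $D$ is listed we put $D=P$.

For the $H=[ud][us][ds]$, the right side of (6) is $\frac12(I_{qq}+2I_{qs})+\frac18(5X_{qq}+6X_{qs}+X_{ss})$. Rounding down to a multiple of 10 MeV, we get
$$M(H)\geq2390\ {\rm MeV}.\tag{7}$$
For $H_Q=[ud][us][dQ]$ it is $\frac12(I_{qq}+I_{qs}+I_{qQ})+\frac18(5X_{qq}+3X_{qs}+3X_{qQ}+X_{sQ})$, so that
$$M(H_c)\geq3560\ {\rm MeV},\tag{8}$$
$$M(H_b)\geq6850\ {\rm MeV}.\tag{9}$$
These limits exceed those of Ref. [3] by 70, 100 and 120 MeV. In particular, the $H_b$ lies more than 110 MeV above $\Lambda+\Lambda_b$.

Up to isospin, the following table contains every combination of three different spin-zero diquarks with one heavy quark. Masses are in MeV.

| Diquarks | Decay channel | Limit, $Q=c$ | Threshold | Limit, $Q=b$ | Threshold |
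|---|---|---|---|---|---|
| $[ud][qs][qQ]$ | $N\,\Xi_Q$ | 3560 | 3408 | 6850 | 6733 |
| $[ud][qs][sQ]$ | $\Lambda\,\Xi_Q$ | 3670 | 3585 | 6980 | 6910 |
| $[us][ds][qQ]$ | $\Lambda\,\Xi_Q$ | 3750 | 3585 | 7050 | 6910 |
| $[us][ds][sQ]$ | $\Xi\,\Xi_Q$ | 3860 | 3787 | 7160 | 7113 |

All are unbound, including the singly heavy states predicted to be stable in Ref. [4].

These numbers assume that the pair interaction reproduces the meson levels. We can test this on baryons, for which the same method has $\lambda=4\kappa/3$. It gives limits of 931 MeV for $[ud]q$ and 1096 MeV for $[ud]s$, just below the $N$ and $\Lambda$. For the $\Delta$, however, it gives about 80 MeV more than the observed mass. It is therefore useful to compare the dibaryon directly with baryons computed in the same model.

For this second inequality we consider $A=[ud]$, $B=[us]$ and $C=[dQ]$, with $m_s\leq2m_q$ and $m_Q\geq5m_q$. We take
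$$v=-a/r+br+c,\qquad a\geq0,\quad b>0.$$
Each $w_{ij}$ may be any bounded positive superposition of Gaussians $e^{-tr^2}$, of any strength.

We write $M(Ad)$, $M(AQ)$, and so on, for the lowest mass of the three-quark system with the indicated pair in spin zero. We use units with $m_q=1$ and put
$$z=\frac1{m_q+m_s}\geq\frac13,\qquad \epsilon=\frac1{m_Q}\leq\frac15,\qquad s=\frac45+\frac\epsilon2 .$$
Let $e(x)$ be the lowest eigenvalue of $xp^2/2+v$. Let $e_A$ be that of $p^2+v-3w_{12}$, the internal Hamiltonian of $A$.

We first extract from (1) the six baryons $B1$, $B2$, $B5$, $B6$, $A5$ and $A6$, each with weight $\frac14$. Here quark 5 is $d$ and quark 6 is $Q$. These baryons use all twelve outer potentials, the whole internal Hamiltonian of $B$, and half that of $A$.

They also need kinetic energy for the motion of the third quark relative to the diquark. Let $P_A$ and $P_B$ be the total diquark momenta. For $z=\frac13$ and $\epsilon=0$, this kinetic energy is supplied by one half of the inequality
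$$\begin{aligned}\tfrac12P_A^2+\tfrac13P_B^2+p_5^2\geq{}&\tfrac23\big(\tfrac35P_A-\tfrac25P_B\big)^2+\tfrac45\big(p_5+\tfrac19P_A+\tfrac19P_B\big)^2\\&+\tfrac38\big(\tfrac12P_A+\tfrac15P_B-\tfrac12p_5\big)^2+\tfrac13\big(\tfrac12P_B+\tfrac15P_A-\tfrac12p_5\big)^2\\&+\tfrac18\big(P_A+\tfrac13P_B+\tfrac14p_5\big)^2+\tfrac1{12}\big(P_B+\tfrac13P_A+\tfrac14p_5\big)^2 .\end{aligned}\tag{10}$$
In the variables $(P_A,P_B,p_5)$, the difference of the two sides has the positive definite matrix
$$10^{-3}\begin{pmatrix}8.78&9.85&0\\9.85&21.23&0.69\\0&0.69&9.90\end{pmatrix},$$
which proves (10).

The first square in (10) serves both $B1$ and $B2$, and the second serves the pair 56. The remaining four serve $A5$, $B5$, $A6$ and $B6$. Each momentum is conjugate to the required relative coordinate and commutes with the internal coordinates of $A$ and $B$.

For other masses, we divide the extra term $(z-\frac13)P_B^2$ equally among the four baryons containing $B$. We divide $\epsilon p_6^2$ among $A6$, $B6$ and 56 in the fractions $\frac14,\frac14,\frac12$. Two momenta conjugate to the same coordinate can be merged, since $c_1\pi_1^2+c_2\pi_2^2\geq(c_1+c_2)\bar\pi^2$ for their weighted mean $\bar\pi$.

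Each baryon now has its correct kinetic energy, and the pair 56 has $s\pi^2/2$. Hence
$$M\geq\tfrac14\big[3M(Bd)+M(BQ)+M(Ad)+M(AQ)\big]+\tfrac12\big[2m_q+m_Q+e_A+2e(s)\big]-\delta,\tag{11}$$
where $\delta$ is the amount by which $-3w_{56}$ lowers $e(s)$.

We next show that the second bracket in (11) is at least $M(AQ)$. This bounds a three-body energy from above by two-body energies, in the spirit of Bruch and Sawada [11]. We begin with $w_{12}=0$, for which $e_A=e(2)$.

In a two-body state with $\langle p^2\rangle=y^2$, the hydrogen and Airy ground-state energies imply $\langle1/r\rangle\leq y$ and $\langle r\rangle\geq1.376/y>4/(\pi y)$. Thus
$$e(x)\geq\min_y\big[\tfrac12xy^2+f(y)\big],\qquad f(y)=-ay+\frac{4b}{\pi y}+c .\tag{12}$$
Let $y_1$ and $y_2$ be the minimizers for $x=2$ and $x=s$. The minimizer satisfies $xy^3=ay^2+4b/\pi$, so both $y$ and $xy^3$ are nonincreasing in $x$. Since $s\leq0.9$, it follows that $y_1\leq(s/2)^{1/3}y_2<\frac45y_2$.

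A Gaussian wave function with $\langle1/r\rangle=y$ has $\langle v\rangle=f(y)$ and $\langle p^2\rangle=3\pi y^2/8$. For the baryon $AQ$, we take a product of Gaussians in the Jacobi coordinates with
$$\langle1/r_{12}\rangle=\tfrac45y,\qquad\langle1/r_{16}\rangle=\langle1/r_{26}\rangle=y,\qquad y=\tfrac5{14}(y_1+2y_2).$$
These three values lie between $y_1$ and $y_2$, and their sum is $y_1+2y_2$. Because $f$ is convex, the potential energy is at most $f(y_1)+2f(y_2)$.

Twice the kinetic energy is $\frac{3\pi}8\big[\frac{32}{25}+\frac{64}{39}(\frac12+\epsilon)\big]y^2$. By the Cauchy–Schwarz inequality, this is at most $2y_1^2+2sy_2^2$ multiplied by
$$\frac{3\pi}8\cdot\frac{25}{196}\Big[\frac{32}{25}+\frac{64}{39}\Big(\frac12+\epsilon\Big)\Big]\Big(\frac12+\frac2s\Big).$$
This factor increases from 0.947 at $\epsilon=0$ to less than 0.994 at $\epsilon=\frac15$. By (12), the baryon energy without rest masses is therefore at most $e(2)+2e(s)$.

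To restore $w_{12}$, we need the fact that extra attraction lowers a diquark inside a baryon at least as much as it lowers a free diquark. Let $V$, $Y$ and $Z$ be sums of nonnegative multiples of the pair potentials $v$ and $-w_{ij}$. Let $E[\,\cdot\,]$ denote the bottom of the spectrum at fixed kinetic energy. Then
$$E[V+Y+Z]+E[V]\leq E[V+Y]+E[V+Z].\tag{13}$$
This is an instance of the correlation inequalities for Gaussian mixtures [12]. A related positivity argument was used for baryons by Lieb [13]. We include the proof.

Cut off the Gaussian representation of $a/r$ so that it is bounded. Apply the Trotter formula to $\langle\Omega|e^{-TH}|\Omega\rangle$, where $\Omega$ is a centred isotropic Gaussian. Every potential factor is a positive superposition of functions $e^{-tr^2}$. Denote the sets of parameters arising from $V$, $Y$ and $Z$ by $t$, $t'$ and $t''$.

At fixed parameters the coordinate integral is Gaussian. Up to a constant it equals $G(t,t',t'')=(\det N)^{-3/2}$, where $N$ is positive definite and each parameter $t_\alpha$ contributes a rank-one term $t_\alpha n_\alpha n_\alpha^T$. For any two parameters,
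$$\partial_\alpha\partial_\beta\ln G=\tfrac32\,(n_\alpha^TN^{-1}n_\beta)^2\geq0 .$$
Put $G_0=G(t,0,0)$. It follows that $R'=G(t,t',0)/G_0$ and $R''=G(t,0,t'')/G_0$ are nondecreasing in $t$, and that $G(t,t',t'')\geq G_0R'R''$.

The FKG inequality [14] states that nondecreasing functions are nonnegatively correlated under a product measure weighted by a function whose logarithm has nonnegative mixed second derivatives. Applying it to $R'$ and $R''$, with weight $G_0$ and the product measure $d\nu(t)$ of the superpositions, gives
$$\int G(t,t',t'')\,d\nu\int G_0\,d\nu\geq\int G(t,t',0)\,d\nu\int G(t,0,t'')\,d\nu .$$
We integrate over $t'$ and $t''$, take the Trotter limit, and apply $-T^{-1}\ln$ with $T\to\infty$. Removing the cutoff gives (13).

Now choose $V=v(r_{12})$, $Y=-3w_{12}$ and $Z=v(r_{16})+v(r_{26})$. Then $E[V]=e(2)$ and $E[V+Y]=e_A$. The Gaussian estimate gave $E[V+Z]\leq e(2)+2e(s)$. Hence
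$$M(AQ)\leq2m_q+m_Q+e_A+2e(s),\tag{14}$$
as required.

The same inequality bounds $\delta$. Take the two-body kinetic energy $(1+\epsilon)p^2/4$, which is half that of a $Q\bar q$ meson. Put $\theta=(1+\epsilon)/(2s)<1$ and $Y=-3w_{56}$. Using (13) and then the concavity of $E$, we find
$$\theta\delta=E[\theta v]-E[\theta v+\theta Y]\leq E[v]-E[v+\theta Y]\leq\theta\big(E[v]-E[v+Y]\big).$$
Since $E[v]\leq E[v+w_{56}]$, we have $\delta\leq\frac12(M_V-M_P)$, where $M_V$ and $M_P$ are the vector and pseudoscalar $Q\bar q$ masses.

Combining this with (11) and (14), we obtain our second inequality:
$$M(H_Q)\geq\tfrac34\big[M(AQ)+M(Bd)\big]+\tfrac14\big[M(Ad)+M(BQ)\big]-\tfrac12(M_V-M_P).\tag{15}$$
Each square bracket is a two-baryon threshold of the same model. The binding energy therefore cannot exceed half the hyperfine splitting of the heavy meson, whatever the parameters. Because the colour-magnetic force on $Q$ falls as $1/m_Q$, no binding survives in the heavy-quark limit.

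We can also evaluate (15) with observed masses. The spatial ground state of $[us]d$ is positive, and interchange of the $u$ and $d$ spins has expectation value $\frac12$. The state thus has isospin 1 with probability at least $\frac12$, so $M(Bd)\geq\frac12(M_\Lambda+M_\Sigma)$. Identifying the other three baryons with the $\Lambda_b$, $N$ and $\Xi_b$ gives $M(H_b)\geq6740$ MeV, against a threshold of 6735 MeV. This is weaker than (9), but it uses neither light mesons nor orbital excitations.

We conclude that the stable $H_b$ allowed in Ref. [3], and the stable singly heavy states of Ref. [4], do not survive when the three-diquark configuration is given the six-quark dynamics of (1). Inequalities (6) and (15) are exact statements about that Hamiltonian. The numerical limits also depend on identifying its meson and baryon levels with observed hadrons.

These are not bounds for QCD itself. We have not shown that quark exchange between diquarks raises the mass, and mixing with other colour states can lower it. A weakly bound state of two colour-singlet baryons is therefore not excluded. Within the pair model, any stable $H$, $H_c$ or $H_b$ must owe its binding to such exchange or mixing.

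&nbsp;

**References**

[1] R.L. Jaffe, Phys. Rev. Lett. **38** (1977) 195.

[2] S.R. Beane et al., Phys. Rev. Lett. **106** (2011) 162001; T. Inoue et al., ibid. **106** (2011) 162002; J.R. Green et al., ibid. **127** (2021) 242003; W. Detmold et al., arXiv:2612.06247.

[3] D.B. Lichtenberg, R. Roncaglia and E. Predazzi, Diquark model of dibaryons, hep-ph/9611429.

[4] S.H. Lee and S. Yasui, Stable multiquark states with heavy quarks in a diquark model, arXiv:0901.2977.

[5] S. Pepin and Fl. Stancu, hep-ph/9710528; A. Park, W. Park and S.H. Lee, arXiv:1606.01006.

[6] R.L. Hall and H.R. Post, Proc. Phys. Soc. **90** (1967) 381. For a review with applications to tetraquarks, see J.-M. Richard, A. Valcarce and J. Vijande, arXiv:1910.08295.

[7] J.-L. Basdevant, A. Martin and J.-M. Richard, Nucl. Phys. B **343** (1990) 60 and 69; J.-L. Basdevant, A. Martin, J.-M. Richard and T.T. Wu, ibid. **393** (1993) 111; J.-M. Richard, Phys. Rep. **212** (1992) 1, Chap. 9.

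[8] R.A. Bertlmann and A. Martin, Nucl. Phys. B **168** (1980) 111.

[9] D.B. Lichtenberg, R. Roncaglia and E. Predazzi, Diquark model of exotic mesons, hep-ph/9611428.

[10] S. Navas et al. (Particle Data Group), Phys. Rev. D **110** (2024) 030001.

[11] L.W. Bruch and K. Sawada, Phys. Rev. Lett. **30** (1973) 25.

[12] M. Sellke, Localization of random surfaces with monotone potentials and an FKG-Gaussian correlation inequality, arXiv:2402.18737.

[13] E.H. Lieb, Phys. Rev. Lett. **54** (1985) 1987.

[14] C.M. Fortuin, P.W. Kasteleyn and J. Ginibre, Commun. Math. Phys. **22** (1971) 89; S. Karlin and Y. Rinott, J. Multivariate Anal. **10** (1980) 467.
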